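# Excitation spectrum and superfluid fractions of a trapped double supersolid with any number of droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar Bose mixture can form a double supersolid, in which two superfluids share one crystal. Simulations of a trapped two-droplet state have revealed a doublet of superfluid breathing modes, each dominated by one component, which was proposed as a general signature of this phase. We derive two-sided bounds on the Bogoliubov spectrum of any stable trapped mixture, with arbitrary droplet number, masses and interactions. For weakly linked droplets they prove the doubling of the superfluid modes, and determine when these modes belong to a single component. We then turn the signature into a measurement. The frequencies and amplitudes excited by a trap compression bracket the superfluid fraction of each component, with no knowledge of the interactions and with an error bar computed from the density profiles. The bracket holds at any contrast, and becomes arbitrarily narrow if enough modes are resolved.

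## I. INTRODUCTION

A supersolid flows without friction although its density is crystalline [1]. Dipolar condensates realize this phase as arrays of coherently linked droplets [2]. The modulation reduces the superfluid fraction below unity even at zero temperature [3].

Collective excitations are a central probe of this reduction [4]. In a tube or a ring, hydrodynamics relates the superfluid fraction to the sound speeds [5,6]. Harmonically trapped supersolids have instead been modeled as Josephson arrays [7–9], and a superfluid fraction has been measured in this way [8]. Such models omit the motion of the crystal, and their accuracy has been assessed by comparison with simulations [9,10].

Dipolar mixtures may host a double supersolid [11], which in an infinite tube has three Goldstone branches [12]. Their sound speeds were recently obtained from a two-component hydrodynamic theory [13]. The trapped case was studied numerically by Scheiermann, Gallemí and Santos [14]. For two droplets they found a doublet of superfluid breathing modes of almost single-component character, and a mode that softens when one component enters the incoherent droplet (ID) regime. They associated the doublet with the different superfluid fractions of the components, and expected these features to hold more generally. However, their link to the superfluid fractions is qualitative, and the long-wavelength theory of Ref. [13] does not describe a few trapped droplets.

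This paper addresses both limitations analytically, for the three-dimensional trapped problem. Our main results are:

1. Two-sided bounds on every excitation frequency, Eq. (18), and bounds on the component content of every mode, Eqs. (20) and (21). They establish the picture of Ref. [14] for any number of weakly linked droplets, under a detuning condition that cannot be dropped.
2. Two-sided bounds on the superfluid fraction of each component from the response to a compression, Eq. (33). They assume neither weak links nor a long array.
3. An exact sum rule for the droplet phases with an explicit truncation error, Eq. (36).

Describing weak links by a stiffness and a charging energy is standard [15], also for two species [16], and so are the operator inequalities we use. To our knowledge, the error bounds for a self-organized trapped state and the resulting inversion of its spectrum are new.

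Section II presents the model, and Sec. III the ground-state quantities that enter the bounds. Section IV derives the bounds on the excitations, which are applied to symmetric and asymmetric mixtures in Secs. V and VI. Section VII extracts the superfluid fractions, and Sec. VIII concludes.

## II. MODEL

Two components $\sigma=1,2$, with masses $m_\sigma$ and harmonic traps $V_\sigma$, obey the extended Gross-Pitaevskii equations $i\hbar\dot\psi_\sigma=\hat H_\sigma\psi_\sigma$ [17], with

$$
\hat H_\sigma=-\frac{\hbar^2\nabla^2}{2m_\sigma}+V_\sigma+\sum_{\sigma'}W_{\sigma\sigma'}*n_{\sigma'}+\frac{\partial E_{\rm LHY}}{\partial n_\sigma}. \tag{1}
$$

Here $n_\sigma=|\psi_\sigma|^2$, $W_{\sigma\sigma'}$ is the contact plus dipolar interaction, and $E_{\rm LHY}$ is the real part of the Lee-Huang-Yang energy density.

From now on $\psi_\sigma>0$ denotes a stationary solution with chemical potentials $\mu_\sigma$. We define $\hat B={\rm diag}(\hat H_\sigma-\mu_\sigma)$ and

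$$
(\hat Xh)_\sigma=\psi_\sigma\sum_{\sigma'}\Big[W_{\sigma\sigma'}*(\psi_{\sigma'}h_{\sigma'})+\frac{\partial^2E_{\rm LHY}}{\partial n_\sigma\partial n_{\sigma'}}\psi_{\sigma'}h_{\sigma'}\Big]. \tag{2}
$$

We take the mean-field potentials and $\hat X$ to be bounded, with $\hat X\le X_0$ and $X_0\ge0$. The trap then makes the spectrum of $\hat B$ discrete.

Our physical assumption is that the state is a strict local energy minimum: for some $\Delta>0$,

$$
\langle h,(\hat B+2\hat X)h\rangle\ge\Delta\langle h,h\rangle \tag{3}
$$

for all real $h$ with $\langle\psi_\sigma,h_\sigma\rangle=0$. We denote by $\hat M$ the operator $\hat B+2\hat X$ projected on this subspace.

## III. GROUND STATES

### A. Energy and inertia of a modulation

Since $\hat B_\sigma\psi_\sigma=0$, an integration by parts gives

$$
\langle\psi_\sigma\theta,\hat B_\sigma\psi_\sigma\theta\rangle=\frac{\hbar^2}{2m_\sigma}\int n_\sigma|\nabla\theta|^2 . \tag{4}
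$$

Hence $\hat B^{-1}$ is positive and compact on the subspace above. For a number-conserving density modulation $\rho_\sigma=2\psi_\sigma h_\sigma$ we introduce two norms,

$$
\|\rho\|_E^2=2\langle h,\hat Mh\rangle\ge\frac\Delta2\sum_\sigma\int\frac{\rho_\sigma^2}{n_\sigma}, \tag{5}
$$

$$
\|\rho\|_T^2=2\hbar^2\langle h,\hat B^{-1}h\rangle=\sum_\sigma\sup_\theta\Big[2\int\rho_\sigma\theta-\frac1{m_\sigma}\int n_\sigma|\nabla\theta|^2\Big]. \tag{6}
$$

The last equality follows from Eq. (4) by completing the square. A small oscillation has potential energy $\|\rho\|_E^2/2$ and kinetic energy $\|\dot\rho\|_T^2/2$. The kinetic norm does not couple the components, and contains no interaction parameter.

### B. Stiffness and superfluid fraction

For each component we divide space into $M_\sigma$ cells $C_{\sigma j}$, holding $N_{\sigma j}$ atoms. The natural choice is one cell per droplet or halo, but the results hold for any partition with regular boundaries. The partitions of the two components may differ, as required for alternating-domain supersolids.

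Let $\bar\theta_j=N_{\sigma j}^{-1}\int_{C_{\sigma j}}n_\sigma\theta$ be the mean of a function in cell $j$. The stiffness matrix $K_\sigma$ measures the least kinetic energy compatible with given mean phases:

$$
\phi^TK_\sigma\phi=\min_{\bar\theta=\phi}\ \frac1{m_\sigma}\int n_\sigma|\nabla\theta|^2 . \tag{7}
$$

For a phase profile $\varphi(\mathbf r)$ we define the superfluid fraction

$$
f^s_\sigma[\varphi]=\frac{m_\sigma\,\bar\varphi^TK_\sigma\bar\varphi}{\int n_\sigma|\nabla\varphi|^2}. \tag{8}
$$

It lies between 0 and 1, because $\theta=\varphi$ is admissible in Eq. (7).

In a periodic array with twisted boundary conditions, the flow of least energy is $x$ plus a lattice-periodic function. Its cell means equal $\bar x_j$ up to a constant, so $f^s_\sigma[x]$ is exactly the usual phase-twist superfluid fraction [3,18]. In a trap, Eq. (8) extends this notion to the chosen cells, and $f^s_\sigma[x^2]$ is the fraction relevant to a compression.

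A modulation changes the cell populations by $q_{\sigma j}(\rho)=\int_{C_{\sigma j}}\rho_\sigma$. These numbers sum to zero for each component, so $q$ has $d=d_1+d_2$ independent entries, with $d_\sigma=M_\sigma-1$. All matrices below act on this space.

Let $s_q$ be the modulation equal to $q_{\sigma j}n_\sigma/N_{\sigma j}$ in $C_{\sigma j}$. It transfers atoms without moving or deforming the droplets. Since $\int(s_q)_\sigma\theta=q_\sigma\cdot\bar\theta$, Eqs. (6) and (7) give

$$
\|s_q\|_T^2=q^TRq,\qquad R=K^{-1},\qquad K={\rm diag}(K_1,K_2). \tag{9}
$$

For a chain of cells, restricting Eq. (6) to functions of $x$ yields a bound of Leggett's type,

$$
q_\sigma^TR_\sigma q_\sigma\ge m_\sigma\int dx\,\frac{J_\sigma(x)^2}{n_\sigma^{\rm 1D}(x)}. \tag{10}
$$

Here $n^{\rm 1D}_\sigma$ is the line density and $J_\sigma(x)=\int_{x'<x}(s_q)_\sigma$.

The largest value of $|J_\sigma|$ is reached at a cell boundary. On an interval $I$ around it that contains at most a quarter of the atoms of each adjacent cell, $|J_\sigma|$ stays above half that value. Thus $K_\sigma\to0$ when Leggett's integral $\int_Idx/n_\sigma^{\rm 1D}$ diverges at every link.

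### C. Charging matrix and internal frequency

The charging matrix gives the cost of a population transfer once everything else, including the crystal, has relaxed:

$$
q^TUq=\min_{q(\rho)=q}\|\rho\|_E^2 . \tag{11}
$$

We call the minimizer $\rho_q$. These relaxed modulations form the $E$-orthogonal complement of the modulations with $q(\rho)=0$.

Choose smooth functions $\zeta_{\sigma j}$ supported in $C_{\sigma j}$, with $\int n_\sigma\zeta_{\sigma j}=1$. The trial modulation $n_\sigma\sum_jq_{\sigma j}\zeta_{\sigma j}$ gives an upper bound on $U$. Equation (5) and the Cauchy-Schwarz inequality give a lower one:

$$
\frac\Delta2\sum_{\sigma j}\frac{q_{\sigma j}^2}{N_{\sigma j}}\le q^TUq\le\sum_{\sigma j}q_{\sigma j}^2\int n_\sigma\Big(\frac{\hbar^2|\nabla\zeta_{\sigma j}|^2}{4m_\sigma}+X_0\zeta_{\sigma j}^2\Big). \tag{12}
$$

All motion within the cells is contained in $\tilde\rho=\rho-s_{q(\rho)}$. We associate with it the internal frequency $\omega_0$,

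$$
\omega_0^{-1}=\sup_\rho\|\tilde\rho\|_T/\|\rho\|_E . \tag{13}
$$

To bound it, let $\ell_\sigma$ be the Poincaré length of the cells, assumed finite. This is the smallest length such that, for all $\theta$ and $j$,

$$\int_{C_{\sigma j}}n_\sigma(\theta-\bar\theta_j)^2\le\ell_\sigma^2\int_{C_{\sigma j}}n_\sigma|\nabla\theta|^2 .$$

Since $\tilde\rho$ integrates to zero in each cell, we may replace $\theta$ by $\theta-\bar\theta_j$ in $\int\tilde\rho_\sigma\theta$. The Cauchy-Schwarz inequality and Eq. (6) then give

$$
\|\tilde\rho\|_T^2\le\sum_\sigma m_\sigma\ell_\sigma^2\int\frac{\tilde\rho_\sigma^2}{n_\sigma}. \tag{14}
$$

Moreover, $\int\tilde\rho_\sigma^2/n_\sigma=\int\rho_\sigma^2/n_\sigma-\sum_jq_{\sigma j}^2/N_{\sigma j}$. Using Eq. (5),

$$
\omega_0^2\ge\frac{\Delta}{2\max_\sigma m_\sigma\ell_\sigma^2}. \tag{15}
$$

The length $\ell_\sigma$ is set by the droplet size. Suppose that on a convex cell $-\ln n_\sigma$ is the sum of a function with Hessian at least $w^{-2}$ and a function that varies by at most $b_0$. Then the squared Poincaré length of that cell is at most $e^{b_0}w^2$ [19]. Therefore, unlike $K$, the bounds on $U$ and $\omega_0$ do not involve the depth of the links.

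## IV. COLLECTIVE EXCITATIONS

### A. Bogoliubov-de Gennes equations

The Bogoliubov-de Gennes equations read $\hat Bf_+=\hbar\omega f_-$ and $(\hat B+2\hat X)f_-=\hbar\omega f_+$ [14]. The density amplitude is $\rho=2\psi f_-$ and the phase amplitude is $\theta=f_+/\psi$. Discarding the two global phase modes, we obtain $\hat Mf_-=(\hbar\omega)^2\hat B^{-1}f_-$, that is,

$$
(\rho',\rho_\nu)_E=\omega_\nu^2\,(\rho',\rho_\nu)_T\qquad\text{for all }\rho'. \tag{16}
$$

Let $A$ be the inclusion of the Hilbert space with the $E$ norm into that with the $T$ norm. It is compact, and Eq. (16) states that its singular values are $1/\omega_1\ge1/\omega_2\ge\dots$.

We normalize $\|\rho_\nu\|_E=1$ and set $y_\nu=\omega_\nu\rho_\nu$. The $\rho_\nu$ and the $y_\nu$ are then orthonormal bases of the two spaces, with $A\rho_\nu=y_\nu/\omega_\nu$ and $A^*y_\nu=\rho_\nu/\omega_\nu$.

If the state and the cells are mirror symmetric, everything below holds separately in each parity sector.

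### B. Frequencies

We compare the exact spectrum with the $d$ frequencies $\Omega_1\le\dots\le\Omega_d$ of the network

$$
Uq^k=\Omega_k^2\,Rq^k,\qquad (q^k)^TUq^k=1 , \tag{17}
$$

and set $1/\Omega_k=0$ for $k>d$. For every stable state and every $k$,

$$
\boxed{\ \Big|\frac1{\omega_k}-\frac1{\Omega_k}\Big|\le\frac1{\omega_0}\ } \tag{18}
$$

To prove this, consider the operator $A_0\rho=s_{q(\rho)}$. By Eqs. (9) and (11), its singular values are $1/\Omega_k$, with singular vectors $\rho_{q^k}$ and $\Omega_ks_{q^k}$. By Eq. (13), $D=A-A_0$ has norm $1/\omega_0$. Equation (18) is then Weyl's inequality, which states that the ordered singular values of two compact operators differ by at most the norm of their difference [20].

The error becomes quadratic if we include the inertia of the crystal motion that accompanies a transfer. Let $\Omega_k'$ solve Eq. (17) with $q^TRq$ replaced by $\|\rho_q\|_T^2$. Then

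$$
\Omega_k'^{-2}\le\omega_k^{-2}\le\Omega_k'^{-2}+\omega_0^{-2}. \tag{19}
$$

Indeed, let $\Pi$ be the $E$-orthogonal projector on the relaxed modulations, and write $AA^*=A\Pi A^*+A(1-\Pi)A^*$. The first term has eigenvalues $\Omega_k'^{-2}$. The second is positive and has norm at most $\omega_0^{-2}$, because $A(1-\Pi)=D(1-\Pi)$. The min-max principle gives Eq. (19). Enclosures of this type are known in finite-element analysis [21].

We call the droplets weakly linked if $\beta\equiv\Omega_d/\omega_0\ll1$. By Eqs. (10), (12) and (15), $\beta\to0$ when the links empty while $1/\Delta$, $\ell_\sigma$ and the integrals in Eq. (12) stay bounded.

### C. Characterization of the modes

Following Ref. [14], the weight of component $\sigma$ is $S_\sigma\propto\int f_{+,\sigma}f_{-,\sigma}$, with $S_1+S_2=1$, and $P=S_1-S_2$. By Eq. (6), $S_\sigma=\|y_{\nu\sigma}\|_T^2$ is the share of the kinetic energy carried by that component. We introduce

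$$
\underline\Omega_\sigma^2=\min_q\frac{q^TUq}{q_\sigma^TR_\sigma q_\sigma},\qquad
\overline\Omega_\sigma^2=\max_{q_\sigma}\frac{q_\sigma^TU_{\sigma\sigma}q_\sigma}{q_\sigma^TR_\sigma q_\sigma}.
$$

These are the lowest network frequency of component $\sigma$ when the populations of the other one relax, and the highest one when they are frozen. Every mode, of frequency $\omega$, satisfies

$$
\sqrt{S_\sigma}\le\frac{\omega}{\underline\Omega_\sigma}+\frac{\omega}{\omega_0}, \tag{20}
$$

$$
S_\sigma\le\overline\Omega_\sigma^2\Big(\frac1\omega+\frac1{\omega_0}\Big)^2+\frac{\omega^2}{\omega_0^2}. \tag{21}
$$

For Eq. (20), write $y_\nu=\omega(s_q+D\rho_\nu)$ with $q=q(\rho_\nu)$. Since $q^TUq\le\|\rho_\nu\|_E^2=1$, we have $q_\sigma^TR_\sigma q_\sigma\le\underline\Omega_\sigma^{-2}$. The triangle inequality gives the result.

For Eq. (21), decompose $y_\nu=s_p+y^\perp$, with $y^\perp$ $T$-orthogonal to all $s_q$. As $y^\perp$ is a projection of $\omega D\rho_\nu$, its norm is at most $\omega/\omega_0$. Setting $u^2=p_\sigma^TR_\sigma p_\sigma$, we thus have $S_\sigma\le u^2+\omega^2/\omega_0^2$. Now let $\rho'$ be the relaxed modulation with populations $p_\sigma$ in component $\sigma$ and zero in the other. Then

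$$
u^2=(A_0\rho',y_\nu)_T\le\|\rho'\|_E\,\|(A^*-D^*)y_\nu\|_E\le\overline\Omega_\sigma u\,(\omega^{-1}+\omega_0^{-1}),
$$

which proves Eq. (21).

The mode profiles are controlled as well, by an argument due to Wedin [22]. For $\nu\le d$, let $t=1/\omega_\nu$, $t_k=1/\Omega_k$ and $\gamma_\nu=\min_{k\ne\nu}|t-t_k|$. The singular-value equations imply

$$(t^2-A_0A_0^*)y_\nu=tD\rho_\nu+A_0D^*y_\nu .$$

We invert the left side on the complement of $s_{q^\nu}$, where both $t/|t^2-t_k^2|$ and $t_k/|t^2-t_k^2|$ are at most $1/\gamma_\nu$. The same argument applies with the two spaces exchanged. Therefore

$$
\sin\angle(y_\nu,s_{q^\nu}),\ \ \sin\angle(\rho_\nu,\rho_{q^\nu})\ \le\ \delta_\nu\equiv\frac{2}{\omega_0\gamma_\nu}. \tag{22}
$$

The expectation values of a projector in two unit vectors differ by at most the sine of their angle. Hence $P$ differs from its network value by at most $2\delta_\nu$.

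Finally, we consider the response to a compression. The mixture is prepared with an additional weak potential $\lambda F_\sigma$, with $F_\sigma=m_\sigma x^2/2$, which is removed at $t=0$. Minimizing the energy in the basis $\rho_\nu$ gives the initial state, and

$$
\rho(t)=-\lambda\sum_\nu F_\nu\rho_\nu\cos\omega_\nu t,\qquad F_\nu=\sum_\sigma\int F_\sigma\rho_{\nu\sigma}. \tag{23}
$$

Let $\rho_F=\sum_\nu F_\nu\rho_\nu$, and let $v=q(\rho_F)$ describe the static rearrangement of the populations. Since $F_\nu=(\rho_F,\rho_\nu)_E$ and $(\rho_F,\rho_q)_E=v^TUq$, Eq. (22) gives

$$
\big|\,|F_\nu|-|v^TUq^\nu|\,\big|\le\sqrt2\,\delta_\nu\|\rho_F\|_E . \tag{24}
$$

## V. SYMMETRIC MIXTURE

We first consider two equivalent components with the same profile and cells. Then $K_1=K_2$, $U_{11}=U_{22}$ and $U_{12}=U_{21}$. Equation (17) separates into density and spin modes, $q_2=\pm q_1$, with

$$
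K_1(U_{11}\pm U_{12})\,q_1=\Omega^2q_1 . \tag{25}
$$

For weak links the superfluid modes hence come in two families, both with $P=0$. They are split by $U_{12}$ although the superfluid fractions are equal, so a splitting alone does not measure a difference in superfluidity. As noted in Ref. [14], the spin modes have $F_\nu=0$. Exciting them requires a potential that distinguishes the components.

## VI. ASYMMETRIC MIXTURE

### A. Superfluid multiplets

If $\beta<1/2$, Eq. (18) shows that exactly $d=M_1+M_2-2$ modes lie below $\omega_0$, with

$$
\frac{\Omega_k}{1+\beta}\le\omega_k\le\frac{\Omega_k}{1-\beta}. \tag{26}
$$

For $M_1=M_2$ this is twice the number for a single-component array. It proves the doubling of the superfluid modes for any droplet number and lattice geometry.

Suppose in addition that the components are detuned, $\alpha\equiv\overline\Omega_1/\underline\Omega_2\le1$. Then

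$$
\begin{aligned}
P&\ge1-2\Big(\frac{\alpha+2\beta}{1-\beta}\Big)^2&&\text{for }k\le d_1,\\
P&\le-1+2\Big(\frac{\alpha+2\beta}{1-\beta}\Big)^2&&\text{for }d_1<k\le d .
\end{aligned} \tag{27}
$$

To see this, apply the min-max principle to Eq. (17). The trial space $q_2=0$ gives $\Omega_{d_1}\le\overline\Omega_1$. Every space of dimension $d_1+1$ contains a vector with $q_1=0$, which gives $\Omega_{d_1+1}\ge\underline\Omega_2$.

For $k\le d_1$, Eqs. (20) and (26) then yield $\sqrt{S_2}\le(\alpha+\beta)/(1-\beta)$. For $d_1<k\le d$, Eqs. (18), (21) and (26) yield $\sqrt{S_1}\le\alpha(1+2\beta)+\beta/(1-\beta)$. Both bounds are at most $(\alpha+2\beta)/(1-\beta)$, which proves Eq. (27).

For small $\alpha$ and $\beta$ the low-lying spectrum thus consists of two multiplets, one per component. This requires no smallness of the interaction between the components.

### B. Axial breathing modes

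In a mirror-symmetric chain of $M$ cells, each component has $\lfloor(M-1)/2\rfloor$ even population patterns. There is exactly one for three droplets, or for two droplets with two lateral halos as in Ref. [14]. In these cases the even multiplets reduce to a doublet, and $K_\sigma$ and $U_{\sigma\sigma'}$ are numbers.

With $w_\sigma=K_\sigma U_{\sigma\sigma}$ and $\kappa=U_{12}/\sqrt{U_{11}U_{22}}$, Eq. (17) takes the form familiar from two-species junctions [16]:

$$
\Omega_\pm^2=\frac{w_1+w_2\pm\Gamma}{2},\qquad P_\pm=\pm\frac{w_1-w_2}{\Gamma},\qquad
\Gamma=\sqrt{(w_1-w_2)^2+4\kappa^2w_1w_2}. \tag{28}
$$

By Eqs. (18) and (22), these values become exact as $\beta\to0$ at fixed $\Omega_+/\Omega_->1$. In that limit the doublet has single-component character if and only if

$$|w_1-w_2|\gg2|\kappa|\sqrt{w_1w_2}.$$

Asymmetry alone is not sufficient. Moreover, the lower mode belongs to the component with the smaller $K_\sigma U_{\sigma\sigma}$, which need not be the one with the smaller superfluid fraction.

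For $w_1\ll w_2$ we find $\Omega_-^2\simeq w_1(1-\kappa^2)$ and $\Omega_+^2\simeq w_2$. The lower mode has $P\simeq1$, but the populations of component 2 follow it, with $q_2/q_1\simeq-U_{12}/U_{22}$. A mode can therefore belong to one component and still modulate both densities, a combination found numerically in Ref. [14].

According to Eq. (24), the lower and upper modes enter the compression signal with amplitudes proportional to $v_1$ and to $U_{12}v_1+U_{22}v_2$, respectively. Unless one of these vanishes, both keep a finite weight however weak the links are.

### C. Transition into the ID-supersolid regime

Let $\Lambda_k^2$ be the ordered eigenvalues of $K_1(U_{11}-U_{12}U_{22}^{-1}U_{21})$, and set $1/\Lambda_k=0$ for $k>d_1$. The $1/\Lambda_k$ are the singular values of the map $\rho\mapsto s_{(q_1,0)}$, which differs from $A_0$ by an operator of norm $1/\underline\Omega_2$. Weyl's inequality gives

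$$
\Big|\frac1{\omega_k}-\frac1{\Lambda_k}\Big|\le\frac1{\omega_0}+\frac1{\underline\Omega_2}. \tag{29}
$$

Suppose that component 1 loses coherence while $U$, $U^{-1}$, $1/\omega_0$ and $1/\underline\Omega_2$ stay bounded. Then exactly one mode softens for each eigenvalue of $K_1$ that tends to zero. For these modes $\omega_k/\Lambda_k\to1$, and by Eq. (20) $S_2=O(\omega_k^2)$.

This extends the softening found in Ref. [14] to any array, whatever the contrast of component 2. If a halo cell empties, $U$ may diverge. Equation (29) remains valid in that case, but the corresponding mode need not soften.

## VII. SUPERFLUID FRACTIONS

Equation (28) shows that the frequencies mix the stiffnesses with the interactions. We now use the mode amplitudes to separate them. No assumption on $\alpha$ or $\beta$ is made in this section.

### A. Density response

The spectral line at $\omega_\nu$ in Eq. (23) has density amplitude $\delta n_\nu=-\lambda F_\nu\rho_\nu$. The same line in the signal $\langle x^2\rangle(t)$ gives

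$$
a_\nu\equiv-\lambda\sum_\sigma\int F_\sigma\,\delta n_{\nu\sigma}=\lambda^2F_\nu^2 . \tag{30}
$$

Hence $\rho_\nu=\pm\delta n_\nu/\sqrt{a_\nu}$: the experiment fixes the absolute normalization of every mode it excites. This also holds for degenerate lines, and for any other known potential $F$.

From the observed modes we form $p$ combinations $z_k=\sum_\nu c_{k\nu}\omega_\nu\rho_\nu$, with orthonormal coefficient vectors $c_k$. They are $T$-orthonormal. Define

$$
K^{\rm obs}=\sum_{k=1}^pq(z_k)\,q(z_k)^T,\qquad
\varepsilon=\max_{z\in{\rm span}(z_k)}\frac{\|\tilde z\|_T}{\|z\|_T}. \tag{31}
$$

Then

$$
K^{\rm obs}\le(1+\varepsilon)^2K,\qquad\text{and}\qquad K^{\rm obs}\ge(1-\varepsilon)^2K\ \text{ if }p=d,\ \varepsilon<1 . \tag{32}
$$

To prove this, let $G$ be the $d\times p$ matrix with columns $R^{1/2}q(z_k)$. For $z=\sum_k\xi_kz_k$ we have $\|z\|_T=|\xi|$ and, by Eq. (9), $|G\xi|=\|z-\tilde z\|_T$. The triangle inequality gives

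$$(1-\varepsilon)|\xi|\le|G\xi|\le(1+\varepsilon)|\xi| .$$

The eigenvalues of $GG^T=R^{1/2}K^{\rm obs}R^{1/2}$ are therefore at most $(1+\varepsilon)^2$. If $G$ is square and $\varepsilon<1$, they are also at least $(1-\varepsilon)^2$. This is Eq. (32).

For a compression we work in the even sector and take $\varphi=x^2$ in Eq. (8). With $p=d$ and $\varepsilon<1$,

$$
\boxed{\ \frac{f^{\rm obs}_\sigma}{(1+\varepsilon)^2}\le f^s_\sigma[x^2]\le\frac{f^{\rm obs}_\sigma}{(1-\varepsilon)^2},\qquad
f^{\rm obs}_\sigma=\frac{m_\sigma\sum_k\big[\bar\varphi_\sigma\cdot q_\sigma(z_k)\big]^2}{4\int n_\sigma x^2}\ } \tag{33}
$$

The lower bound holds for any $p$. A single resolved line thus bounds the superfluid fraction from below, whereas Leggett's formula bounds it from above.

Equations (13) and (14) give two estimates of the error:

$$
\varepsilon\le\frac{\omega_{\max}}{\omega_0},\qquad
\varepsilon^2\le\sum_{k,\sigma}m_\sigma\ell_\sigma^2\int\frac{\tilde z_{k\sigma}^2}{n_\sigma}, \tag{34}
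$$

where $\omega_{\max}$ is the highest frequency used. For a chain, $f_\sigma^{\rm obs}$ requires only frequencies and component-resolved line densities. The second error estimate requires the three-dimensional profiles. Neither involves scattering lengths, dipole moments, $E_{\rm LHY}$ or $\Delta$.

For weak links one may simply use the $d$ superfluid modes, for which $\varepsilon\le\beta/(1-\beta)$. For the breathing doublet this gives

$$K_\sigma^{\rm obs}=\sum_{\nu=\pm}\omega_\nu^2\,q_\sigma(\delta n_\nu)^2/a_\nu .$$

At lower contrast one can add the crystal breathing mode, and choose the two combinations in which the droplets do not move. If $u_\nu$ is the droplet displacement in $\rho_\nu$, the $c_k$ span the plane orthogonal to the vector $(\omega_\nu u_\nu)$. Writing $q_{\sigma\nu}=q_\sigma(\rho_\nu)$,

$$
K_\sigma^{\rm obs}=\sum_\nu\omega_\nu^2q_{\sigma\nu}^2-\frac{\big(\sum_\nu\omega_\nu^2q_{\sigma\nu}u_\nu\big)^2}{\sum_\nu\omega_\nu^2u_\nu^2}. \tag{35}
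$$

The sums run over the three breathing modes, and the error is again bounded by Eq. (34). Equation (35) is the trapped counterpart of the hydrodynamic fact that a flow through a static lattice carries only the superfluid density [5,13].

With more modes, the bracket can be made arbitrarily narrow at any contrast. Finite combinations of modes are dense in the $E$ norm, and hence in the weaker norm $(\sum_\sigma\int\rho_\sigma^2/n_\sigma)^{1/2}$. In the latter norm we can therefore approximate a $T$-orthonormal basis of the $s_q$ as closely as desired. Both $\|\rho\|_T$ and the map $\rho\mapsto\tilde\rho$ are continuous in that norm, and $\tilde s_q=0$. After orthonormalization, the second estimate in Eq. (34) thus tends to zero. In practice the modes required must be excited, by a second potential if they have $F_\nu=0$.

### B. Phase response

If the mean phases of the droplets are also accessible, the convergence has an explicit rate. Let $\bar\theta_\nu$ collect the cell means of the phase amplitude of $\rho_\nu$, and let

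$$R^{(L)}=\hbar^2\sum_{\nu\le L}\bar\theta_\nu\bar\theta_\nu^T .$$

For every stable state, every $L$ and every $q$,

$$
0\le q^T\big(R-R^{(L)}\big)q\le\frac{\hbar^2}{2e_L}\sum_{\sigma j}\frac{q_{\sigma j}^2}{N_{\sigma j}},\qquad
e_L=\sqrt{X_0^2+\hbar^2\omega_{L+1}^2}-X_0 . \tag{36}
$$

The only microscopic input is the peak interaction scale $X_0$. Since $e_L\to\infty$, the sum converges to $R=K^{-1}$. Sum rules for inertial parameters have a long history [23]. This one is resolved by cell and component, and comes with a remainder.

From $\hat Bf_+=\hbar\omega f_-$ and Eq. (6) we get $(y_\nu,s_q)_T=\hbar\,q\cdot\bar\theta_\nu$. By Parseval's identity, the middle expression in Eq. (36) equals $\sum_{\nu>L}(y_\nu,s_q)_T^2$, which proves the lower bound.

For the upper bound, let $h=s_q/2\psi$ and $g_\nu=\sqrt2\,\hbar\omega_\nu\hat B^{-1}f_{-,\nu}$. These satisfy

$$
\langle g_\nu,\hat Bg_{\nu'}\rangle=\delta_{\nu\nu'},\qquad
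\hat M^{-1}g_\nu=\frac{\hat Bg_\nu}{(\hbar\omega_\nu)^2},\qquad
(y_\nu,s_q)_T=\sqrt2\,\hbar\langle g_\nu,h\rangle .
$$

Take the finite sum $g=\sum_{L<\nu\le L'}\langle g_\nu,h\rangle g_\nu$, and set

$$b=\langle g,\hat Bg\rangle=\langle g,h\rangle=\sum_{L<\nu\le L'}\langle g_\nu,h\rangle^2 .$$

The Cauchy-Schwarz inequality gives

$$
\langle g,g\rangle^2\le\langle g,\hat M^{-1}g\rangle\langle g,\hat Mg\rangle\le\frac{b\,\big(b+2X_0\langle g,g\rangle\big)}{(\hbar\omega_{L+1})^2}.
$$

Solving this quadratic inequality, $b\ge e_L\langle g,g\rangle$. Combined with $b^2\le\langle g,g\rangle\langle h,h\rangle$, this yields $b\le\langle h,h\rangle/e_L$. The remainder is the limit of $2\hbar^2b$ as $L'\to\infty$, and $\langle h,h\rangle=\sum_{\sigma j} q_{\sigma j}^2/4N_{\sigma j}$. This proves Eq. (36).

## VIII. CONCLUSIONS

We have bounded the frequencies and the component content of the excitations of a trapped dipolar mixture in terms of static quantities. For any number of weakly linked droplets the superfluid modes double, and they separate into single-component multiplets when the components are sufficiently detuned. The splitting by itself does not determine the superfluid fractions. The amplitudes of the same compression experiment do, through Eq. (33), at any contrast and without a model of the interactions.

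The results hold for linear oscillations about a stable solution of the zero-temperature extended Gross-Pitaevskii equations. The bounds that contain $\omega_0$ lose strength near the roton instability, where $\Delta$ vanishes. The second estimate in Eq. (34) and the sum rule (36) do not involve $\Delta$. We have not evaluated the bounds numerically, and the number of modes needed for a given accuracy in a specific mixture remains to be determined.

## References

[1] M. Boninsegni and N. V. Prokof'ev, Rev. Mod. Phys. **84**, 759 (2012).

[2] L. Tanzi *et al.*, Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher *et al.*, Phys. Rev. X **9**, 011051 (2019); L. Chomaz *et al.*, Phys. Rev. X **9**, 021012 (2019).

[3] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[4] L. Tanzi *et al.*, Nature **574**, 382 (2019); M. Guo *et al.*, Nature **574**, 386 (2019); G. Natale *et al.*, Phys. Rev. Lett. **123**, 050402 (2019).

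[5] J. Hofmann and W. Zwerger, J. Stat. Mech. (2021) 033104.

[6] M. Šindik, T. Zawiślak, A. Recati, and S. Stringari, Phys. Rev. Lett. **132**, 146001 (2024).

[7] P. Ilzhöfer *et al.*, Nat. Phys. **17**, 356 (2021).

[8] G. Biagioni *et al.*, Nature **629**, 773 (2024).

[9] B. Donelli *et al.*, arXiv:2501.17142.

[10] L. M. Platt, D. Baillie, and P. B. Blakie, Phys. Rev. A **111**, 053305 (2025).

[11] T. Bland *et al.*, Phys. Rev. A **106**, 053322 (2022); D. Scheiermann *et al.*, Phys. Rev. A **107**, L021302 (2023).

[12] W. Kirkby *et al.*, Phys. Rev. Lett. **133**, 103401 (2024).

[13] A. N. Madhusudan, A.-C. Lee, P. B. Blakie, and R. N. Bisset, arXiv:2609.20487.

[14] D. Scheiermann, A. Gallemí, and L. Santos, Phys. Rev. A **111**, 033310 (2025); arXiv:2412.05215.

[15] I. Zapata, F. Sols, and A. J. Leggett, Phys. Rev. A **57**, R28 (1998).

[16] S. Ashhab and C. Lobo, Phys. Rev. A **66**, 013609 (2002); G. Mazzarella, M. Moratti, L. Salasnich, and F. Toigo, arXiv:1002.2881.

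[17] R. N. Bisset, L. A. Peña Ardila, and L. Santos, Phys. Rev. Lett. **126**, 025301 (2021); J. C. Smith, D. Baillie, and P. B. Blakie, Phys. Rev. Lett. **126**, 025302 (2021).

[18] W. M. Saslow, Phys. Rev. Lett. **36**, 1151 (1976).

[19] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).

[20] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 1.

[21] X. Liu and S. Oishi, SIAM J. Numer. Anal. **51**, 1634 (2013).

[22] P.-Å. Wedin, BIT **12**, 99 (1972).

[23] O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979).
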